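\documentclass[prl,aps,onecolumn,amssymb,amsmath]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Universal Torque and Semicircle Law for Vortex-Free Rotation in Merging Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that merging Bose-Einstein condensates can exchange angular momentum through spiral dark solitons, but the rate and the profile of this exchange have not been derived. We obtain both from the Gross-Pitaevskii equation, for times that are long compared with the healing time and at most logarithmic in the system size. For a disc and a ring of relative winding number $n$ that meet at a large radius $R$, we prove that $|n|$ spiral arms form and that angular momentum spreads through vortex-free fluid according to the semicircle law. The torque tends to $\frac43 n\hbar\rho c_sR$, where $\rho$ is the density and $c_s$ the speed of sound, whatever the shape of the initial gap. The fractional circulation between the arms follows the arcsine law. In three dimensions, we prove that the transfer rate is proportional to the initial angular momentum per unit length for any arrangement of vortex lines, with a coefficient that tends to $2c_s/3\pi$.
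\end{abstract}
\maketitle

A superfluid has no viscosity, and its circulation is quantized \cite{PS}. One therefore expects two superfluids in relative rotation to share their angular momentum by exchanging vortices. Atomic Bose-Einstein condensates (BECs) allow this process to be examined directly. Vortices have been produced by merging independent condensates \cite{Scherer}, and concentric disc and ring condensates have been prepared with different winding numbers \cite{Corman}. When the barrier between two counterflowing superfluids is lowered, a row of vortices can form along the interface \cite{KH}.

Kanai, Guo, and Tsubota found another channel \cite{KGT1}. In their two-dimensional (2D) simulations, sudden removal of the barrier creates a spiral dark soliton, which sets a static condensate in rotation without vortices. Near the inner end of the soliton, the flow carries a fraction of a circulation quantum. They later observed that the number of arms equals the relative winding number, and explained this qualitatively by the local phase difference across the barrier \cite{KGT2}. In three-dimensional (3D) simulations with Jin, they found a constant transfer rate, proportional to the initial angular momentum density for every vortex arrangement tested \cite{KGTJ}. To our knowledge, none of these findings has been derived, and they leave basic questions open. How large is the torque? Does it depend on the barrier? Where does the angular momentum go, and what fixes the fraction of circulation? In this Letter we answer these questions exactly in the limit of a large interface.

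We describe the condensates by the Gross-Pitaevskii equation (GPE) with atomic mass $m$, coupling $g$, and bulk density $\rho$. The speed of sound is $c_s=\sqrt{g\rho/m}$. We measure length in $\hbar/mc_s$, time in $\hbar/mc_s^2$, and density in $\rho$. Once the barrier is gone,
\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+\mathcal N(\psi),\qquad \mathcal N(\psi)=(|\psi|^2-1)\psi .
\label{GPE}
\end{equation}

The 2D trap is a disc with a hard wall at $r=2R$, and $x=r-R$ is the distance from the barrier. The inner and outer condensates have fixed winding numbers $n_-$ and $n_+$, with $n=n_+-n_-\neq0$. Their edges are arbitrary smooth real functions $f_\pm(x)$ that tend to $1$ as $x\to\pm\infty$ and to $0$ as $x\to\mp\infty$, exponentially fast together with their derivatives. We call the condensates \emph{separated} if $f_\pm=0$ for $\pm x\le0$, but we also allow them to overlap. The initial state is
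\begin{equation}
\psi_0=\chi\,e^{in_-\theta}u_0(x;n\theta)+(1-\chi)\,G_{\operatorname{sgn}x},\qquad
u_0(x;\alpha)=f_-(x)+e^{i\alpha}f_+(x).
\label{init}
\end{equation}
Here $G_\pm=|G_\pm|e^{in_\pm\theta}$ are the axisymmetric stationary states of the trap, and $\chi$ is a smooth function of $x/R$ equal to $1$ for $|x|\le R/4$ and to $0$ for $|x|\ge R/2$. The second term only supplies the central vortex core and the healing layer at the wall. Any perturbation that vanishes at the wall and has Sobolev $H^2$ norm at most $R^{-1/2}$ may be added to $\psi_0$. Our main result is the following.

\begin{theorem}
There is $c_0>0$ such that, for any fixed $v_1<1$, the following statements hold on the circles $r=R+vt$ with $|v|\le v_1$, as $R,t\to\infty$ with $t\le c_0\ln R$.

(a) Separated condensates produce exactly $|n|$ dark solitons. They lie on the spirals
\begin{equation}
n\theta=\Phi(v)+O(1/t)\pmod{2\pi},
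\label{spiral}
\end{equation}
where $\Phi$ is strictly increasing, and their central density tends to $v^2$. For overlapping condensates, the number of solitons crossing a circle, counted with their direction, is $n$.

(b) There is a constant $K$ such that $\psi$ has no zeros for $K\le|r-R|\le v_1t$.

(c) The angular momentum per particle $\ell$ on the circle, and the torque $\mathcal T$ on the fluid inside it, satisfy, uniformly in $v$,
\begin{gather}
\ell\to n_-+nF(v),\qquad F(v)=\frac2\pi\int_{-1}^{v}\sqrt{1-y^2}\,dy,\label{semi}\\
\mathcal T/R\to\tfrac43\,n\,(1-v^2)^{3/2}.\label{torque}
\end{gather}

(d) The winding number of $\psi$ is $n_-$ for $v<0$ and $n_+$ for $v>0$. The phase accumulated around the circle outside the soliton cores tends to $2\pi Z$, where
\begin{equation}
Z=n_-+n\Big(\frac12+\frac{\arcsin v}{\pi}\Big).
\label{arcsine}
\end{equation}
\end{theorem}

The edges $f_\pm$ determine the shape $\Phi$ and the amount of emitted sound. They do not appear in Eqs.~(\ref{semi})--(\ref{arcsine}).

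Our derivation uses two estimates, both proved in the Supplementary Material. The first says that the radial lines evolve independently. Let $u(x,t;\alpha)$ solve the one-dimensional GPE with initial state $u_0(x;\alpha)$.

\begin{lemma}
For large $R$ and $|x|\le t\le c_0\ln R$, the fields $\psi$ and $e^{in_-\theta}u(x,t;n\theta)$ differ by at most $R^{-1/4}$. So do the $\theta$-averages of $|\psi|^2$, $\Im(\bar\psi\psi_\theta)$, and $\Re(\bar\psi_r\psi_\theta)$ computed from the two fields.
\end{lemma}

The second describes $u$ inside the sound cone $|x|<t$. As usual \cite{ZS,GK}, the soliton velocities are the eigenvalues $\lambda\in(-1,1)$ of the self-adjoint Zakharov-Shabat problem
\begin{equation}
\varphi_x=(i\lambda\sigma_3+Q)\varphi,\qquad Q=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
\label{ZS}
\end{equation}

\begin{lemma}
Fix $\alpha_0$ and $v_0\in(-1,1)$. For $(\alpha,x/t)$ in a neighborhood of $(\alpha_0,v_0)$, the difference $u-s$ and its first derivatives in $x$ and $\alpha$ are $O(e^{-ct})$ for some $c>0$. If $v_0$ is not an eigenvalue at $\alpha_0$, then $s=e^{i\gamma}$. Otherwise
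\begin{equation}
s=e^{i\gamma}(\mu-i\nu T),\qquad T=\tanh[\nu(x-\mu t-x_0)],
\label{sol}
\end{equation}
where $\mu=\cos\beta$ is the eigenvalue near $v_0$, $\nu=\sin\beta$, and $0<\beta<\pi$. The real parameters $\beta,\gamma,x_0$ are smooth in $\alpha$ and independent of $x$ and $t$. The statement is locally uniform, with smooth parameters, when $f_\pm$ vary along a line segment.
\end{lemma}

Such asymptotics are known for a single initial state, with an error that decays as a power of $t$ \cite{Vart,CJ}. We need the derivative in $\alpha$, which is the angular derivative. We also need uniformity at the angles where an eigenvalue enters the continuum, since every arm has such angles.

We first count the solitons. For $\lambda\in(-1,1)$ and $t=0$, let $\varphi_\pm$ be the solutions of Eq.~(\ref{ZS}) that decay at $\pm\infty$. Their two components have equal modulus, so we can write $\varphi_{\pm,2}/\varphi_{\pm,1}=e^{i\eta_\pm}$. Then $\lambda$ is an eigenvalue exactly when $\Xi(\lambda,\alpha)=(\eta_--\eta_+)|_{x=0}$ is a multiple of $2\pi$. The limit of $\eta_-$ at $-\infty$ does not depend on $\alpha$, while the limit of $\eta_+$ at $+\infty$ is $-\alpha$ plus a constant. Moreover, Eq.~(\ref{ZS}) gives $\eta_x=-2\lambda-2\Im(ue^{i\eta})$ and hence $(|\varphi|^2\eta_\lambda)_x=-2|\varphi|^2$. Therefore
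\begin{equation}
\Xi(\lambda,\alpha+2\pi)=\Xi(\lambda,\alpha)+2\pi,\qquad
\Xi_\lambda=-2\int_{-\infty}^0\frac{|\varphi_-|^2\,dx}{|\varphi_-(0)|^2}-2\int_0^\infty\frac{|\varphi_+|^2\,dx}{|\varphi_+(0)|^2}<0 .
\label{flow}
\end{equation}
The function $\Xi(v,\cdot)$ is real analytic and nonconstant, so $v$ is an eigenvalue at finitely many phases $\alpha_i$ per period. Near $\alpha_i$, the difference $\mu(\alpha)-v$ has the sign of $\Xi(v,\alpha)-\Xi(v,\alpha_i)$. By Eq.~(\ref{flow}), upward crossings of the level $v$ outnumber downward crossings by exactly one. This is a spectral flow of the kind familiar from quantized pumping \cite{Thouless}. Setting $\alpha=n\theta$ gives the signed count $n$.

For separated condensates, $\alpha$ enters only as a constant phase on $x>0$. Thus $\Xi=\alpha-\Phi(\lambda)$, with $\Phi(\lambda)=-\Xi(\lambda,0)$ and $\Phi'>0$. The center of the soliton (\ref{sol}) has $x/t=\mu+O(1/t)$ and density $\mu^2$, which proves (a). As an example, when the edges approach sharp steps a distance $d$ apart, solving Eq.~(\ref{ZS}) piecewise gives $\Phi(v)=2vd-2\arccos v$. A wider gap makes a longer spiral.

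We next locate the vortices. Finitely many neighborhoods from Lemma 2 cover all $\alpha$ and all $|x/t|\le v_1$, so $x_0$ is bounded and $\nu$ is bounded below. We have $|s|^2=\mu^2+\nu^2T^2$. If $|x-\mu t-x_0|\ge1$, then $|s|\ge\nu\tanh\nu$. Otherwise $|x|\ge K=2+\max|x_0|$ implies $|s|\ge|\mu|\ge1/t$. Both bounds exceed the errors in Lemmas 1 and 2, which proves (b).

We now turn to the angular momentum. Let $\langle\cdot\rangle$ denote the average over $\alpha$, and define
\begin{equation}
A=\langle\Im(\bar uu_\alpha)\rangle,\qquad J=\langle\Re(\bar u_xu_\alpha)\rangle .
\end{equation}
The GPE gives $A_t+J_x=0$. The corresponding conservation law in 2D gives $\mathcal T=-r\oint\Re(\bar\psi_r\psi_\theta)\,d\theta$. Let $t\to\infty$ with $x/t\to v$. By Lemma 2, $u$ and $u_x$ are bounded, and $|u|\to1$ and $u_x\to0$ for $\alpha\ne\alpha_i$. Lemma 1 then yields
\begin{equation}
\ell=n_-+nA+o(1),\qquad \mathcal T/r=-2\pi nJ+o(1).
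\label{red}
\end{equation}

To evaluate $A$ and $J$, surround each $\alpha_i$ by a short fixed arc $|\alpha-\alpha_i|\le\epsilon$. Put $\Theta=\gamma-\beta T$ on the arcs and $\Theta=\gamma$ elsewhere. At the ends of an arc, $T\to\operatorname{sgn}(v-\mu)$ and $s-e^{i\Theta}\to0$. The local functions $e^{i\Theta}$ therefore join up in the limit, and the total increment of $\Theta$ tends to $2\pi\ell_0$ for some integer $\ell_0$. The spectral flow shows that the increments of $T$ across the arcs obey
\begin{equation}
\sum_i\Delta_iT\to-2 .
\label{DT}
\end{equation}
Off the arcs, $\Im(\bar ss_\alpha)=\Theta_\alpha$ and $s_x=0$. On the arcs, differentiation of Eq.~(\ref{sol}) gives
\begin{align}
\Im(\bar ss_\alpha)&=\Theta_\alpha+P(\mu)\,T_\alpha-\nu^2(1-T^2)\gamma_\alpha,\label{id1}\\
\Re(\bar s_xs_\alpha)&=\nu^3\big(T-\tfrac13T^3\big)_\alpha+\nu^2(1-T^2)(\nu_\alpha T-\mu\gamma_\alpha),\label{id2}
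\end{align}
where $P(\mu)=\arccos\mu-\mu\sqrt{1-\mu^2}$. The last term in each line is bounded and tends to zero for $\alpha\ne\alpha_i$, so its integral tends to zero. The same holds for $|\mu-x/t|\,|T_\alpha|$, because $|T_\alpha|\le Cte^{-ct|\mu-x/t|}$. We may thus replace $\mu$ by $x/t$ in the coefficients $P(\mu)$ and $\nu^3$. What remains are total derivatives, and Eq.~(\ref{DT}) gives
\begin{equation}
A\to\ell_0-\frac{P(v)}{\pi},\qquad J\to-\frac{2}{3\pi}(1-v^2)^{3/2}.
\label{AJ}
\end{equation}

It remains to find $\ell_0$. Consider the edges $(1-\tau)f_\pm+\tau(1\pm\tanh x)/2$ with $0\le\tau\le1$. The argument above applies along every sequence with $t\to\infty$, $x/t\to v$, and $\tau\to\tau_0$. Hence the convergence is locally uniform, the limit is continuous in $(v,\tau)$, and the integer $\ell_0$ is constant. At $\tau=1$ there is a symmetry $u(-x,t;\alpha)=e^{i\alpha}u(x,t;-\alpha)$, which implies $2A(0,t)=\langle|u(0,t)|^2\rangle\to1$. Since $P(0)=\pi/2$, we obtain $\ell_0=1$. Finally $1-P/\pi=F$, so Eqs.~(\ref{red}) and (\ref{AJ}) prove (c).

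The mechanism can be read from this calculation. The quantities $2P(v)$ and $\frac43(1-v^2)^{3/2}$ are the known momentum and energy of a dark soliton per unit length \cite{Frantz}. A circle moving at speed $v$ meets only solitons of that speed, and their net number is fixed by topology. The sound, which does depend on the barrier, has already outrun the circle. In physical units, the torque across the original interface is
\begin{equation}
\mathcal T\simeq\tfrac43\,n\hbar\rho c_sR .
\end{equation}
This corresponds to a shear stress $(2/3\pi)\,m\rho c_s\Delta v$, where $\Delta v=n\hbar/mR$ is the initial velocity jump. Integrating in time, the disc gains angular momentum $\frac43nRt\,[1+o(1)]$ in our units. By Eq.~(\ref{semi}), the vortex-free annulus $-v_1t<x<-K$ gains $2\pi nRt\int_{-v_1}^0F\,dv$ to leading order. Since $\int_{-1}^0F\,dv=2/3\pi$, the share stored in vortex-free fluid tends to one as $v_1\to1$.

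The circulation follows from the same arcs. For $v\ne0$, the difference $\arg s-\Theta$ equals $\beta T-\arctan(\nu T/\mu)$ up to a constant. At $T=\pm1$ this is $0$ if $\mu>0$ and $\pi T$ if $\mu<0$. By Eq.~(\ref{DT}), $u$ winds once for $v>0$ and does not wind for $v<0$. To exclude the soliton cores, we omit the arcs and let $\epsilon\to0$ after $t\to\infty$. The omitted increment of $\Theta$ is $-\beta\sum_i\Delta_iT\to2\arccos v$. The remainder is $2\pi-2\arccos v$, which proves (d) and completes the proof of Theorem 1.

For a static disc and $n=1$, Eq.~(\ref{arcsine}) at $v<0$ reads $Z=\Delta\phi/2\pi$, where $\Delta\phi=2\arccos|v|$ is the local phase step. This is the relation that Ref.~\cite{KGT1} proposed for the sharp endpoint of the soliton. Here it holds along the inner half of the arm, which fades gradually as $v\to-1$. A sharp endpoint is therefore not required for fractional circulation.

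The same function $J$ controls merging in 3D. Let $x$ now be the coordinate along the rotation axis and $\mathbf y=(r,\theta)$ the transverse position, in unbounded space. A static condensate fills $x<0$. The condensate in $x>0$ contains a fixed number of straight vortex lines with charges $n_j=\pm1$ at arbitrary positions $\mathbf y_j$:
\begin{equation}
\psi_0=f_-(x)+f_+(x)\prod_jV_{n_j}(\mathbf y-\mathbf y_j),
\end{equation}
where $V_{\pm1}$ are the stationary unit vortices. Up to core corrections, its angular momentum per unit length within radius $R$ is $\Lambda=\pi\sum_{|\mathbf y_j|<R}n_j(R^2-|\mathbf y_j|^2)$. Let $L(t)$ be the angular momentum in the region $x<0$, $r<R$, with the $\theta$ integration done first.

\begin{theorem}
At each fixed $t$, as $R\to\infty$, uniformly in the positions of the vortex lines,
\begin{equation}
L(t)-L(0)=-\Lambda\int_0^tJ(0,t')\,dt'+O\big(R\sqrt{\ln R}\big).
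\label{3D}
\end{equation}
The coefficient $-J(0,t)$ does not depend on the vortices, and it tends to $2/3\pi$ as $t\to\infty$.
\end{theorem}

The proof is in the Supplementary Material. When $\Lambda$ is of order $R^2$, the error is negligible. Equation (\ref{3D}) then establishes the proportionality observed in Ref.~\cite{KGTJ} and gives its constant: the transfer rate approaches $(2c_s/3\pi)\Lambda$.

In summary, spectral flow fixes the net number of spiral solitons between merging condensates. This in turn fixes the torque, the angular momentum profile, and the fractional circulation, independently of the initial gap. The results are asymptotic and assume equal bulk densities and sudden removal of the barrier. They do not cover the late stage in which an arm reaches the center of the trap, and the 3D result has no side wall. We have not estimated the corrections for traps as small as those simulated in Refs.~\cite{KGT1,KGT2,KGTJ}. Since Theorem 1 allows perturbations of size $R^{-1/2}$, we expect the snake instability \cite{Frantz} to impose a logarithmic time limit, although exactly symmetric states may obey the same laws for longer. Large concentric traps of the type used in Refs.~\cite{Corman,KH} could test the predictions, which have no adjustable parameter.

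\section*{Supplementary Material}

Throughout, $C$ and $c$ denote positive constants that are independent of $R$.

\subsection*{Proof of Lemma 1}

The one-dimensional GPE has a global smooth solution, and energy conservation bounds $|u|$ uniformly in $t$ and $\alpha$ \cite{Zhidkov}. Each derivative of $u-u_0$ in $x$ or $\alpha$ solves a linear Schr\"odinger equation with coefficients bounded by $C(1+|u|^2)$ and a source built from lower derivatives. Multiplication by a power of $x$ adds a source with one more derivative and a lower power of $x$. We apply the Gronwall and Sobolev inequalities, by induction on the power and, for each power, on the order. This gives
\begin{equation}
|\partial_x^l\partial_\alpha^{l'}(u-u_0)|\le Ce^{Ct}(1+|x|)^{-j}
\label{growth}
\end{equation}
for all $l,l',j$, with $C$ depending on these indices.

Let $U$ be the field (\ref{init}) with $u_0$ replaced by $u$. Its residual $\mathcal R=iU_t+\frac12\nabla^2U-\mathcal N(U)$ vanishes where $\chi=0$. Where $\chi=1$,
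\[
\mathcal R=e^{in_-\theta}\Big[\frac{u_x}{2r}+\frac{(in_-+n\partial_\alpha)^2u}{2r^2}\Big].
\]
The states $G_\pm$ have derivatives bounded uniformly in $R$. For $|x|\le R/2$ they equal $e^{in_\pm\theta}+O(R^{-2})$, together with their derivatives. This standard bulk estimate follows from the comparison principle for the equation
\[
\big[-\nabla^2+2|G_\pm|(1+|G_\pm|)\big](1-|G_\pm|)=n_\pm^2|G_\pm|/r^2 .
\]
Hence $\mathcal R$ and its derivatives are $O(R^{-2}e^{Ct})$ where $0<\chi<1$. Altogether $\|\mathcal R\|_{H^2}\le CR^{-1/2}e^{Ct}$.

The error $w=\psi-U$ vanishes at the wall and solves
\begin{equation}
iw_t=-\tfrac12\nabla^2w+D-\mathcal R,\qquad D=\mathcal N(U+w)-\mathcal N(U).
\label{weq}
\end{equation}
The free Dirichlet evolution preserves $\|w\|_{L^2}$ and $\|\nabla^2w\|_{L^2}$. Their sum is equivalent to $\|w\|_{H^2}$ and controls $\sup|w|$, uniformly in $R$. Both $D$ and $\mathcal R$ vanish at the wall. As long as $\|w\|_{H^2}\le1$, we have $\|D\|_{L^2}\le C\|w\|_{L^2}$ and
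\[
\|D\|_{H^2}\le C\|w\|_{H^2}+Ce^{Ct}\|w\|_{H^1}\le C'\|w\|_{H^2}+C'e^{2Ct}\|w\|_{L^2}.
\]
Gronwall's inequality, first in $L^2$ and then in $H^2$, gives $\|w\|_{H^2}\le CR^{-1/2}e^{Ct}$. For small $c_0$ this stays below $1$ up to $t=c_0\ln R$.

On a circle with arc length element $dl=r\,d\theta$, the trace inequality gives $\oint(|w|^2+|\nabla w|^2)\,dl\le C\|w\|_{H^2}^2$. Since $|w_\theta|\,d\theta\le|\nabla w|\,dl$, this bounds the terms quadratic in $w$ in the three averages. In the linear terms we integrate by parts so that $\partial_\theta$ acts on $U$. They are then at most $Ce^{Ct}\|w\|_{H^2}$. Decreasing $c_0$ makes all errors smaller than $R^{-1/4}$. $\square$

\subsection*{Proof of Lemma 2}

We use the nonlinear steepest descent method \cite{DZ}, removing poles as in Ref.~\cite{DKKZ}. The contours are kept away from the band edges $\lambda=\pm1$, which makes the estimates uniform in $\alpha$.

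\emph{Scattering data.} We recall the direct scattering theory \cite{FT,CJ}. The time equation paired with Eq.~(\ref{ZS}) is
\[
\varphi_t=\big[-\lambda(i\lambda\sigma_3+Q)+\tfrac i2\sigma_3(Q_x+1-|u|^2)\big]\varphi .
\]
Write $q_-=1$ and $q_+=e^{i\alpha}$ for the limits of $u$, and set
\[
\lambda=\frac{z+z^{-1}}2,\quad k=\frac{z-z^{-1}}2,\quad\vartheta=k(x-\lambda t),\quad
e_+(q)=\binom{1}{-i\bar q/z},\quad e_-(q)=\binom{iq/z}{1}.
\]
The half plane $\Im z>0$ corresponds to the $\lambda$ plane cut along $(-\infty,-1]\cup[1,\infty)$, with $\Im k>0$. The Jost solutions $\varphi_\pm=e^{\pm i\vartheta}m_\pm$ solve both equations, are analytic there, and satisfy $m_\pm\to e_\pm(q_\pm)$ as $x\to\pm\infty$. As $z\to\infty$ in the closed half plane, at fixed $x$ and $t$,
\begin{equation}
[m_+,m_-]=I+O(1/z),\qquad m_{-,1}=iu/z+O(z^{-2}).
\label{large}
\end{equation}
The Wronskian $W=\det[\varphi_+,\varphi_-]=(1-z^{-2})a(z)$ is independent of $x$ and $t$. We write $h^*(z)=\overline{h(1/\bar z)}$, which corresponds to $\lambda\to\bar\lambda$. Uniqueness of the Jost solutions gives
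\begin{equation}
\sigma_1\varphi_+^*=iq_+z\varphi_+,\qquad\sigma_1\varphi_-^*=-i\bar q_-z\varphi_-,\qquad a^*=q_+\bar q_-\,a .
\label{sym}
\end{equation}
By self-adjointness the zeros $z_j$ of $a$ lie on $|z|=1$, and there $\varphi_-=C_j\varphi_+$. Differentiating Eq.~(\ref{ZS}) in $\lambda$ gives $W_\lambda=-2iC_j\int\varphi_{+,1}\varphi_{+,2}\,dx$. With Eq.~(\ref{sym}), this shows that the zeros are simple and
\begin{equation}
C_j=-q_+z_jW_\lambda(z_j)/\|\varphi_+\|_{L^2}^2 .
\label{norm}
\end{equation}

At $t=0$ the potential converges exponentially. The Volterra equations for $\varphi_\pm$ therefore continue them analytically to $\Im k>-\kappa_0$ for some $\kappa_0>0$, including $z=\pm1$. The time equation has coefficients that are entire in $\lambda$, so the continuation exists for all $t$. For $|\Im k|<\kappa_0$ define
\[
\tilde\varphi_+(z)=(iq_+/z)\,\varphi_+(1/z),\qquad\tilde\varphi_-(z)=(-i\bar q_-/z)\,\varphi_-(1/z).
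\]
Then $\det[\varphi_+,\tilde\varphi_+]=\det[\tilde\varphi_-,\varphi_-]=1-z^{-2}$, and so
\begin{equation}
\varphi_\mp=a\,\tilde\varphi_\pm+b_\pm\varphi_\pm ,
\label{scat}
\end{equation}
with $b_\pm$ independent of $x$ and $t$. Evaluating the Wronskians at $x=t=0$ shows that $a-1$ and $b_\pm$ are $O(1/z)$ as $z\to\infty$. The Volterra equations depend smoothly on $\alpha$, and the same bounds hold for the $\alpha$-derivatives.

\emph{Factorization of $a$.} Choose $0<\kappa'<\kappa<\kappa_0$ with $\kappa^2<1-v_0^2$, such that at $\alpha_0$ there is no zero of $a$ with $\kappa'\le\Im k\le\kappa$. The set $\Im k<\kappa$ in the $\lambda$ plane consists of neighborhoods $D_L$ of $(-\infty,-1]$ and $D_R$ of $[1,\infty)$. Call the remaining region $D_0$. For $\alpha$ near $\alpha_0$, it contains a fixed finite number of zeros, which move smoothly.

Each zero has a factor $(z-z_j)/(z-\bar z_j)$. Let $B_L$, $a_0$, and $B_R$ be the products of these factors over the eigenvalues in $D_0$ that at $\alpha_0$ are less than, equal to, and greater than $v_0$. Each product $B$ satisfies $B^*=B/B(0)$ and $B(z)B(1/z)=B(0)$.

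On the simply connected region $\Im k\ge\kappa'$, take the branch of $\ln(a/B_La_0B_R)$ that vanishes at $z=\infty$. By Eq.~(\ref{sym}) it tends to $i\delta$ at $z=0$, with $\delta$ real. The function
\[
h=\frac1k\Big[\ln\frac{a}{B_La_0B_R}-\frac{i\delta}{1-z}\Big]
\]
then satisfies $h^*=-h$ and $h=O(\lambda^{-2})$. Cauchy's formula in $\lambda$ splits it as $h=h_L+h_R$, where $h_L$ and $h_R$ are the integrals over the left and right curves $\Im k=\kappa'$. Thus $h_R$ is analytic on $D_0\cup\overline{D_L}$, $h_L$ is analytic on $D_0\cup\overline{D_R}$, and $h_{L,R}^*=-h_{L,R}$. On these sets, $\lambda h_R\to h_0$ and $\lambda h_L\to-h_0$ at infinity, with $h_0$ imaginary and errors $O(|\lambda|^{-1}\ln|\lambda|)$. Define
\[
a_R=B_R\exp\Big[\frac{i\delta}{1-z}+kh_R-h_0\Big],\qquad a_L=B_L\exp[kh_L+h_0].
\]
Then $a=a_La_0a_R$, and $a_{L,R}\to1$ as $z\to\infty$. Since $k$ is odd under $z\to1/z$,
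\begin{equation}
a_R^*=a_R/\omega_R,\qquad a_R(z)\,a_R(1/z)=\omega_R\quad\text{over }D_L,
\label{fac}
\end{equation}
and likewise with $L$ and $R$ exchanged. The constants $\omega_R=B_R(0)e^{i\delta-2h_0}$ and $\omega_L=B_L(0)e^{2h_0}$ have modulus one, and $\omega_L\,a_0(0)\,\omega_R=\bar q_+q_-$.

\emph{The comparison field.} We choose $s$ with limits $q_+^s=q_+\omega_R$ and $q_-^s=q_-/\omega_L$, and mark its scattering quantities with a superscript $s$. If $a_0=1$, the two limits coincide and $s$ is that constant. Otherwise $a_0$ has one zero $\zeta=e^{i\beta}$, and $q_\pm^s=e^{i\gamma}\zeta^{\mp1}$ defines $\gamma$. We then take $s$ from Eq.~(\ref{sol}). With $p=(1-T)/2$, substitution in Eq.~(\ref{ZS}) confirms that
\begin{equation}
m_+^s=(1-p)\,e_+(q_+^s)+p\,a_0\,e_+(q_-^s),\qquad m_-^s=p\,e_-(q_-^s)+(1-p)\,a_0\,e_-(q_+^s).
\label{model}
\end{equation}
These formulas give $a^s=a_0$, $b_\pm^s=0$, and $C_\zeta^s=ie^{i\gamma+2\nu x_0}$. We fix $x_0$ by
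\begin{equation}
C_\zeta^s=C_\zeta\,a_R(\zeta)/a_L(\zeta).
\label{x0}
\end{equation}
A real solution exists. Indeed, by Eq.~(\ref{norm}), the ratio of the right side to the left side for any real $x_0$ is a positive multiple of $a_R(\zeta)^2/\omega_R$, which equals $|a_R(\zeta)|^2$ by Eq.~(\ref{fac}). All these parameters are smooth in $\alpha$.

\emph{The comparison matrix.} We define a $2\times2$ matrix $N(\lambda)$ by the conditions
\begin{equation}
N\varphi_+^s=\varphi_+/a_R,\qquad N\varphi_-^s=\varphi_-/a_L .
\label{N}
\end{equation}
In $D_0$ we impose both. In $D_L$ we impose the first at both $z$ and $1/z$, and in $D_R$ the second at both $z$ and $1/z$. In $D_L$ and $D_R$ the result is even under $z\to1/z$, so it has no jump on the real $\lambda$ axis. At $z=\pm1$ it has at most a simple pole in $z$, which evenness excludes. At $z=\zeta$ it is regular by Eq.~(\ref{x0}).

Equations (\ref{scat}) and (\ref{fac}) and the choice of $q^s_\pm$ give
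\begin{equation}
\begin{aligned}
N\varphi_-^s&=a_0a_R\tilde\varphi_+=(\varphi_--b_+\varphi_+)/a_L&&\text{in }D_L,\\
N\varphi_+^s&=a_0a_L\tilde\varphi_-=(\varphi_+-b_-\varphi_-)/a_R&&\text{in }D_R.
\end{aligned}
\label{lens}
\end{equation}
The remaining poles are at the zeros of $B_L$ and $B_R$. In a small fixed disc around each zero of $B_L$, we replace $\varphi_-$ by $\varphi_--C_j\varphi_+$ in Eq.~(\ref{N}). Around each zero of $B_R$, we replace $\varphi_+$ by $\varphi_+-\varphi_-/C_j$. Now $N$ is analytic off a fixed contour $\Gamma$, made of $\partial D_L$, $\partial D_R$, and the small circles.

Across $\Gamma$, the value of $N$ inside $D_L$, $D_R$, or a disc equals the outside value $N_{\rm out}$ times a matrix $I+E$. With $M=[m_+^s,m_-^s]$, Eq.~(\ref{lens}) gives
\[
E=-\frac{b_+a_R}{a_L}e^{2i\vartheta}M\begin{pmatrix}0&1\\0&0\end{pmatrix}M^{-1}\ \text{ on }\partial D_L,\qquad
E=-\frac{b_-a_L}{a_R}e^{-2i\vartheta}M\begin{pmatrix}0&0\\1&0\end{pmatrix}M^{-1}\ \text{ on }\partial D_R .
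\]
On the left and right circles, the same formulas hold with $b_+$ replaced by $C_j$ and $b_-$ by $1/C_j$.

\emph{The estimate.} With $v=x/t$,
\[
\Im\vartheta/t=(v-\Re\lambda)\Im k-\Re k\,\Im\lambda .
\]
The relation $k^2=\lambda^2-1$ shows that $\Re k\,\Im\lambda$ is zero or has the sign of $\Re\lambda$. It also shows that $|\Re\lambda|\ge\sqrt{1-\kappa^2}$ in $D_L$ and $D_R$. For $v$ near $v_0$, we thus have $\Im\vartheta\ge0$ in $D_L$ and $\Im\vartheta\ge ct(1+|\lambda|)$ on $\partial D_L$. The latter bound also holds on the left circles if they are small. The same bounds hold for $-\Im\vartheta$ on the right.

Since $0\le p\le1$, the other factors in $E$ grow at most polynomially in $\lambda$, uniformly in $x$ and $t$. A derivative in $x$ or $\alpha$ costs at most a factor $Ct$ and a power of $1+|\lambda|$. Hence $E$, $E_x$, and $E_\alpha$ are $O(e^{-ct})$ in $L^1(\Gamma)\cap L^\infty(\Gamma)$.

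At fixed $x$ and $t$, Eqs.~(\ref{large}) and (\ref{lens}) give $N=I+O(|\lambda|^{-1}\ln|\lambda|)$ for $\Im\lambda\ge0$. This extends to $\Im\lambda<0$, because Eqs.~(\ref{sym}) and (\ref{fac}) imply $N^*=\sigma_1N\sigma_1$ outside the discs. Orienting $\Gamma$ with the inside on its left, we obtain
\[
N(\lambda)=I+\frac1{2\pi i}\int_\Gamma\frac{N_{\rm out}(\lambda')E(\lambda')}{\lambda'-\lambda}\,d\lambda' .
\]
The Cauchy operator is bounded on $L^2(\Gamma)$. For large $t$, the resulting equation for $N_{\rm out}-I$ is therefore solved by a Neumann series, which may be differentiated in $x$ and $\alpha$. The solution and these derivatives are $O(e^{-ct})$ in $L^2(\Gamma)$. Finally, Eqs.~(\ref{large}) and (\ref{N}) give
\[
u-s=-2i\lim_{\lambda\to i\infty}\lambda N_{12}=\frac1\pi\int_\Gamma(N_{\rm out}E)_{12}\,d\lambda' ,
\]
which has the required bounds. A parameter in $f_\pm$ is treated in the same way as $\alpha$. $\square$

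\subsection*{Proof of Theorem 2}

Here the constants may depend on $t$ and on the number of vortices, but not on $R$ or the $\mathbf y_j$. We use a relative energy estimate of the type in Ref.~\cite{BS}. In two or three dimensions, suppose that $U$ is bounded together with its derivatives and that its residual $\mathcal R$ is bounded in $H^1$. For a solution of Eq.~(\ref{weq}), put
\[
\mathcal E=\int\Big[\tfrac12|\nabla w|^2+\tfrac12(|U+w|^2-1)^2-\tfrac12(|U|^2-1)^2-2\Re\big(\bar w\,\mathcal N(U)\big)+C_1|w|^2\Big].
\]
For large $C_1$, this is comparable to $\|w\|_{H^1}^2+\|w\|_{L^4}^4$. The quartic terms cancel in its time derivative, leaving
\[
\dot{\mathcal E}\le C\int\big[|w|^2+|w|^3+|\nabla\mathcal R||\nabla w|+|\mathcal R|(|w|+|w|^3)\big]\le C(1+\mathcal E).
\]
The cubic equation is $H^1$-subcritical in these dimensions. By the standard local theory \cite{Caz}, $w$ exists globally and is bounded in $H^1$ on bounded time intervals. It is also bounded in $H^l$ if $w(0)$ and $\mathcal R$ are.

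Let $\alpha(\mathbf y)=\sum_jn_j\arg(\mathbf y-\mathbf y_j)$. Let $\chi(\mathbf y)$ now be a product of smooth cutoffs, one for each vortex, that vanish for $|\mathbf y-\mathbf y_j|<1$ and equal $1$ for $|\mathbf y-\mathbf y_j|>2$. Put $S=\sum_j(1+|\mathbf y-\mathbf y_j|)^{-2}$, which is bounded in $L^2(\mathbb R^2)$. Since $\alpha$ is harmonic, the 2D residual of $\chi e^{i\alpha}$ and its derivatives are $O(S)$. The 2D solution $G(\mathbf y,t)$ that starts from $\prod_jV_{n_j}(\mathbf y-\mathbf y_j)$ therefore differs from $\chi e^{i\alpha}$ by a function $w_2$ that is bounded in every $H^l(\mathbb R^2)$.

In 3D we take $U=f_-+Gf_++\chi\,(u-u_0)$, with $u$ and $u_0$ evaluated at $\alpha(\mathbf y)$. Then $U=\psi_0$ at $t=0$, and the equation for $G$ gives
\[
\mathcal R=f_+\mathcal N(G)-\mathcal N(U)+\tfrac12(f_-''+Gf_+'')+\big(i\partial_t+\tfrac12\nabla^2\big)\big[\chi(u-u_0)\big].
\]
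This decays rapidly in $|x|$ by Eq.~(\ref{growth}). If $\chi=1$ and $w_2=0$, it reduces to $\frac12|\nabla\alpha|^2\partial_\alpha^2(u-u_0)$. Hence
\[
|\mathcal R|+|\nabla\mathcal R|\le C(1+|x|)^{-2}\big(S+|w_2|+|\nabla w_2|\big),
\]
and the energy estimate gives $\|\psi-U\|_{H^1}\le C$.

On $x<0$ the profile $f_+$ decays. There we can write $\psi=U_1+w_1$, with $U_1=(1-\chi)f_-+\chi u$ and $\|w_1\|_{H^1}\le C$. In the region $x<0$, $r<R$, we have $\|\partial_\theta w_1\|_{L^2}\le CR$ and
\[
\|\partial_\theta U_1\|_{L^2}^2\le CR^2\int_{r<R}S\,d^2y\le CR^2\ln R .
\]
After an integration by parts in $\theta$, the terms containing $w_1$ thus contribute $O(R\sqrt{\ln R})$ to $L$. Replacing $U_1$ by $u$ in the vortex cores changes $L$ by $O(R)$.

On a circle of radius $r$, the phase $\alpha$ winds $n(r)=\sum_{|\mathbf y_j|<r}n_j$ times. However unevenly it does so,
\[
\oint\Im(\bar uu_\alpha)\,\alpha_\theta\,d\theta=2\pi n(r)A(x,t).
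\]
Since $2\pi\int_0^Rn(r)\,r\,dr=\Lambda$, we obtain $L(t)=\Lambda\int_{-\infty}^0A\,dx+O(R\sqrt{\ln R})$. The conservation law $A_t=-J_x$ gives Eq.~(\ref{3D}), and Eq.~(\ref{AJ}) gives the limit of $J(0,t)$. $\square$

\begin{thebibliography}{99}
\bibitem{PS} L. P. Pitaevskii and S. Stringari, \emph{Bose-Einstein Condensation} (Oxford University Press, 2003).
\bibitem{Scherer} D. R. Scherer, C. N. Weiler, T. W. Neely, and B. P. Anderson, Phys. Rev. Lett. \textbf{98}, 110402 (2007).
\bibitem{Corman} L. Corman \emph{et al.}, Phys. Rev. Lett. \textbf{113}, 135302 (2014); S. Eckel \emph{et al.}, Phys. Rev. X \textbf{4}, 031052 (2014).
\bibitem{KH} D. Hern\'andez-Rajkov \emph{et al.}, arXiv:2303.12631; A. W. Baggaley and N. G. Parker, arXiv:1803.00277.
\bibitem{KGT1} T. Kanai, W. Guo, and M. Tsubota, arXiv:1708.04518; Phys. Rev. A \textbf{97}, 013612 (2018).
\bibitem{KGT2} T. Kanai, W. Guo, and M. Tsubota, arXiv:1803.03747; J. Low Temp. Phys. \textbf{195}, 37 (2019).
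\bibitem{KGTJ} T. Kanai, W. Guo, M. Tsubota, and D. Jin, arXiv:1909.08086; Phys. Rev. Lett. \textbf{124}, 105302 (2020).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{37}, 823 (1973).
\bibitem{GK} S. A. Gredeskul and Yu. S. Kivshar, Phys. Rev. Lett. \textbf{62}, 977 (1989); A. Romero-Ros \emph{et al.}, arXiv:2009.02292, which treats box-shaped gaps with a phase difference.
\bibitem{Vart} A. H. Vartanian, arXiv:nlin/0210050.
\bibitem{CJ} S. Cuccagna and R. Jenkins, Commun. Math. Phys. \textbf{343}, 921 (2016); arXiv:1410.6887.
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Frantz} D. J. Frantzeskakis, J. Phys. A \textbf{43}, 213001 (2010).
\bibitem{Zhidkov} P. E. Zhidkov, \emph{Korteweg-de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory} (Springer, 2001).
\bibitem{DZ} P. Deift and X. Zhou, Ann. Math. \textbf{137}, 295 (1993).
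\bibitem{DKKZ} P. Deift, S. Kamvissis, T. Kriecherbauer, and X. Zhou, Commun. Pure Appl. Math. \textbf{49}, 35 (1996).
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons} (Springer, 1987).
\bibitem{BS} F. B\'ethuel and D. Smets, Differ. Integral Equ. \textbf{20}, 325 (2007).
\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations} (American Mathematical Society, 2003).
\end{thebibliography}

\end{document}
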